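# A direct proof of convergence to the full Brownian web

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes and Newman proved that the set of all trajectories of a one-dimensional isotropic stochastic flow converges, under diffusive scaling, to the full Brownian web. We give a short, self-contained proof based on one deterministic inequality: two noncrossing families of paths that follow the same finite mesh of forward paths to within $\varepsilon$ are at Hausdorff distance at most $6\varepsilon$. This inequality gives the construction of the limit, its characterization, and the general convergence criterion. The argument needs no Brownian web theory and no tightness criterion for sets of paths.

## 1. Results and previous work

### Setting

We use the spaces of Fontes and Newman [FN]. A *path* is a continuous function $f:\mathbb R\to[-\infty,\infty]$. Put

$$
\hat f(t)=\frac{\tanh f(t)}{1+|t|}\in I_t:=\Big[-\frac1{1+|t|},\frac1{1+|t|}\Big],
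\qquad d(f,g)=\sup_t|\hat f(t)-\hat g(t)|.
$$

Let $\Pi$ be the space of paths. Let $\mathcal H$ be the space of its nonempty compact subsets, with the Hausdorff metric $d_H$. Both are complete and separable. We also use $d_H$ for arbitrary nonempty subsets of $\Pi$, where it vanishes exactly when the closures agree.

Paths $f,g$ *cross* if $f(s)<g(s)$ and $f(t)>g(t)$ for some $s,t$. A set of paths is thus noncrossing exactly when it is totally ordered by the pointwise order. We call such a set a *chain*. In a chain, $f(s)<g(s)$ at one time implies $f\le g$ at all times.

A *forward path from time $s$* is a continuous function $[s,\infty)\to[-\infty,\infty]$. For these we use the metric $d$ with the supremum over $t\ge s$. A set $K\subset\Pi$ *carries* a forward path if that forward path is the restriction of a member of $K$.

Fix a countable dense set $D\subset\mathbb R^2$, listed without repetition as $z_j=(x_j,t_j)$, $j\ge1$. Let $W=(W_j)_{j\ge1}$ be *coalescing Brownian motions* from these points. That is, given independent standard Brownian motions $\beta_j$ started from $z_j$, the path $W_j$ follows $\beta_j$ until it meets one of $W_1,\dots,W_{j-1}$, and follows that path afterwards. As is standard, the law does not depend on the enumeration, and subfamilies are again coalescing Brownian motions.

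The *full Brownian web* is defined in [FN, §2.2] as follows. Take $W$ together with its dual family $(W_j^b)$, which consists of coalescing Brownian motions running backward from the points $z_j$ and crossing none of the $W_i$. Splice $W_j^b$ and $W_j$ at $z_j$, and take the closure in $\Pi$ of the set of spliced paths. We use this definition only to check that our limit is the same object.

### The theorems

**Theorem 1.**

(a) *There is a random compact chain $\mathcal F$, a measurable function of $W$, such that almost surely $\mathcal F$ carries all the $W_j$, and every chain carrying all the $W_j$ has closure $\mathcal F$. It is the full Brownian web, and its law does not depend on $D$.*

(b) *Let $\mathcal X_m$ be random compact chains. Suppose that $\mathcal X_m$ carries random forward paths $V_j^m$ from the times $t_j$, and that for every $n$,*

$$
(V_1^m,\dots,V_n^m)\Rightarrow(W_1,\dots,W_n)\qquad(m\to\infty).
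$$

*Then $\mathcal X_m\Rightarrow\mathcal F$ in $\mathcal H$.*

Now let $(\xi_{st})_{s\le t}$ be an isotropic stochastic flow of homeomorphisms with covariance function $B$, as in [H, P]. The maps $\xi_{st}$ are increasing homeomorphisms of $\mathbb R$, and $\xi_{st}(x)$ is continuous in $(s,t,x)$. They satisfy $\xi_{tu}\circ\xi_{st}=\xi_{su}$ and are independent over disjoint time intervals. The $n$-point motion is a diffusion with generator

$$
\tfrac12\sum_{i,j}B(y_i-y_j)\,\partial_i\partial_j .
$$

We normalize $B(0)=1$, so that the diffusion constant is one and $|B|\le1$. Write $\xi_{ts}=\xi_{st}^{-1}$, and let

$$
\mathcal X_\delta=\big\{\,t\mapsto\delta\,\xi_{0,t/\delta^2}(x/\delta)\ :\ x\in[-\infty,\infty]\,\big\}.
$$

The values $x=\pm\infty$ stand for the two constant paths $\pm\infty$, which make the set closed.

**Theorem 2.** *If $B(x)\to0$ as $|x|\to\infty$, then $\mathcal X_\delta\Rightarrow\mathcal F$ in $\mathcal H$ as $\delta\to0$.*

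Theorem 2 is the main theorem of [FN] (Theorem 5.1 there). Theorem 1 contains their Proposition 2.4 and their general convergence criterion, Theorem 4.1. Their characterization, Theorem 3.2, is recovered in Section 5.

### Previous proofs

The proof in [FN] uses the following ingredients:

- the double Brownian web and the classification of its special points;
- a reconstruction of the dual web from the forward web, using the reflected Brownian motions of Soucaliuc, Tóth and Werner [STW];
- three lemmas showing that the limit is determined by countably many paths;
- forward and backward tightness, based on [FINR, Appendix B];
- Piterbarg's convergence theorem for the $n$-point motions [P, Theorem 6].

Schertzer, Sun and Swart [SSS, §2.3 and Proposition 6.4] give a streamlined account of duality and of tightness for noncrossing families.

The most conceptual approach I know is that of Freeman and Swart [FS1]. They treat noncrossing families of bi-infinite càdlàg paths that cover space-time, and show that weak convergence is equivalent to tightness together with convergence of the finite particle motions. In [FS2] they derive tightness from conditions on the one-particle motion. Their results apply far beyond the Brownian case. They rest on a substantial theory, including a delicate backward extension of paths by Dedekind cuts.

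Among related results, [NT] and [BGS] prove convergence of flows in other topologies, and [CLPZ] treats convergence to the ordinary Brownian web. The recent preprint [R] concerns rates of convergence for related flows; I have not compared its methods with those used here.

### What is new

The theorems are due to Fontes and Newman. The contribution here is the proof. The approaches of [FN] and [FS1, FS2] establish tightness of the random sets and then identify their subsequential limits. We replace both steps by Lemma 3, an elementary bound on the Hausdorff distance in terms of finitely many forward paths. The same bound constructs $\mathcal F$ as the limit of a Cauchy sequence of finite sets, so compactness needs no separate argument. We never estimate a backward path.

The other two lemmas use known arguments, which we give in full. Lemma 4 is the usual grid estimate for Brownian paths (compare [SSS, §2.2]), needed here only for the limit. Lemma 5 is Piterbarg's result on $n$-point motions, with a martingale proof along the lines of [Fo, NT]. Beyond these, we use only textbook facts such as Skorokhod's representation theorem and Lévy's characterization of Brownian motion.

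## 2. The comparison inequality

Let $w_1,\dots,w_n$ be forward paths from times $t_1,\dots,t_n$, and let $\varepsilon>0$.

- They form an **$\varepsilon$-mesh** if, for every $t\in\mathbb R$, every closed subinterval of $I_t$ of length $\varepsilon$ contains $\hat w_j(t)$ for some $j$ with $t_j\le t$.
- A set $K\subset\Pi$ **$\varepsilon$-follows** them if it contains paths $\theta_1,\dots,\theta_n$ with $|\hat\theta_j-\hat w_j|\le\varepsilon$ on $[t_j,\infty)$.

Nothing is assumed about $\theta_j$ before time $t_j$.

**Lemma 3.** *If two chains $K,K'$ both $\varepsilon$-follow the same $\varepsilon$-mesh, then $d_H(K,K')\le6\varepsilon$.*

*Proof.* The map $f\mapsto\hat f$ preserves order, so we work with the functions $\hat f$ and drop the hats. Let $\theta_j\in K$ and $\theta'_j\in K'$ be the paths that follow $w_j$. The mesh property, applied inside $(a+\varepsilon,b-\varepsilon)$, gives:

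> $(*)$ If $a,b\in I_t$ and $b-a>3\varepsilon$, then for some $j$ with $t_j\le t$, both $\theta_j(t)$ and $\theta_j'(t)$ lie in $(a,b)$.

*Step 1. If $f\in K$ and $g\in K'$, then $g\le f+3\varepsilon$ everywhere or $g\ge f-3\varepsilon$ everywhere.*

Suppose $g(s)<f(s)-3\varepsilon$. By $(*)$ there is a $j$ with $t_j\le s$ such that $g(s)<\theta'_j(s)$ and $\theta_j(s)<f(s)$. Since $K'$ and $K$ are chains, $g\le\theta'_j$ and $\theta_j\le f$. Hence

$$
g\le\theta'_j\le\theta_j+2\varepsilon\le f+2\varepsilon\qquad\text{on }[s,\infty).
$$

Likewise, $g(s)>f(s)+3\varepsilon$ implies $g\ge f-2\varepsilon$ on $[s,\infty)$. So $g-f$ cannot take both a value below $-3\varepsilon$ and a value above $3\varepsilon$, since the earlier of the two rules out the later.

*Step 2. Every $f\in K$ is within $6\varepsilon$ of some $\theta'_j$.*

Let $S$ be the set of those $\theta'_j$ that satisfy $\theta'_j\le f+3\varepsilon$ everywhere. The smallest path $h$ among $\theta'_1,\dots,\theta'_n$ belongs to $S$. Indeed, if $h(t)>f(t)+3\varepsilon$, then $(*)$ would give some $\theta'_j(t)<h(t)$.

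Let $g$ be the largest member of $S$. Suppose $g(t)<f(t)-6\varepsilon$ for some $t$. Then $(*)$ gives a $j$ with

$$
g(t)<\theta'_j(t)<f(t)-3\varepsilon .
$$

By Step 1, the second inequality forces $\theta'_j\in S$. The first inequality then contradicts the choice of $g$. Thus $f-6\varepsilon\le g\le f+3\varepsilon$.

Exchanging $K$ and $K'$ completes the proof. ∎

**Lemma 4.** *Almost surely, for every $\varepsilon>0$ there is an $n$ such that $W_1,\dots,W_n$ form an $\varepsilon$-mesh.*

*Proof.* Fix an integer $T\ge1$ and a compact interval $J\subset\mathbb R$ with rational endpoints and length $3a>0$. Let $E$ be the event that, for some $n$, at every time in $[-T,T]$ one of $W_1,\dots,W_n$ has already started and lies in $J$. Since $J$ is closed, it is enough to check rational times, so $E$ is measurable.

Split $[-T,T]$ into $2TN$ intervals $[s,s+1/N]$. For each of them, choose $z_j\in D$ with $x_j$ in the middle third of $J$ and $s-1/N<t_j<s$. If each chosen $W_j$ stays within $a$ of $x_j$ for its first $2/N$ units of time, then $E$ occurs. The Brownian maximal inequality and a union bound give

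$$
\mathbb P(E^c)\le 2TN\cdot2e^{-a^2N/4}\longrightarrow0\qquad(N\to\infty).
$$

So almost surely $E$ occurs for all $T$ and $J$.

Given $\varepsilon$, take $T\ge2/\varepsilon$. For $|t|>T$ the interval $I_t$ is shorter than $\varepsilon$, so there is nothing to check. Choose finitely many intervals $J$ such that every subinterval of $[-1,1]$ of length at least $\varepsilon$ contains one of the sets $\tanh J$. Then every subinterval of $I_t$ of length $\varepsilon$ contains one of the sets $(\tanh J)/(1+|t|)$. Any $n$ that works for these finitely many $J$ gives an $\varepsilon$-mesh. ∎

## 3. Proof of Theorem 1

**Construction.** We first build a finite chain $K_n$ that carries $W_1,\dots,W_n$. Start with the two constant paths $\pm\infty$, and insert $W_1,\dots,W_n$ in order of their starting times, as follows.

Almost surely no $W_i$ passes through $z_j$ for $i\ne j$. So when $W_j$ is to be inserted, there are consecutive members $u\le v$ of the current chain with $u(t_j)<x_j<v(t_j)$. On $[t_j,\infty)$, each of $u,v$ is one of the $W_i$ or is identically $\pm\infty$. Hence $u\le W_j\le v$ there. Extend $\hat W_j$ to times before $t_j$ by $\lambda\hat u+(1-\lambda)\hat v$, with $\lambda\in(0,1)$ chosen to give continuity at $t_j$. The extended path lies between $u$ and $v$, so adding it leaves a chain.

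If $W_1,\dots,W_n$ form an $\varepsilon$-mesh, Lemma 3 gives $d_H(K_l,K_m)\le6\varepsilon$ for all $l,m\ge n$. By Lemma 4, the sequence $(K_n)$ is therefore almost surely Cauchy in $\mathcal H$. Define

$$
\mathcal F=\lim_{n\to\infty}K_n .
$$

This is a compact set and a measurable function of $W$. It is a chain, because crossing is an open condition on pairs of paths. Each $W_j$ is a limit of restrictions of members of $\mathcal F$, so by compactness $\mathcal F$ carries $W_j$.

**Uniqueness.** Let $K$ be any chain that carries all the $W_j$. Lemmas 3 and 4 give $d_H(K,\mathcal F)\le6\varepsilon$ for every $\varepsilon>0$. Hence $\overline K=\mathcal F$.

**Independence of $D$.** Given another countable dense set $D'$, take coalescing Brownian motions from $D\cup D'$. The compact chain built from them carries the subfamily from $D$ and the subfamily from $D'$. By uniqueness, it equals the chain built from either one.

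**Agreement with the definition in [FN].** Consider the spliced paths through $z_i$ and $z_j$, where $i\ne j$ and $t_i\le t_j$. Their difference does not change sign on any of the intervals $(-\infty,t_i]$, $[t_i,t_j]$, $[t_j,\infty)$. It is almost surely nonzero at $t_i$ and at $t_j$, because a Brownian path almost surely misses a given space-time point other than its starting point. So the spliced paths form a chain carrying all the $W_j$. By uniqueness, their closure is $\mathcal F$. This proves (a).

**Convergence.** The hypothesis of (b) says that $V^m=(V^m_j)_{j\ge1}$ converges in law to $W$ in a countable product of Polish spaces. By Skorokhod's representation theorem, we may assume that almost surely $V_j^m\to W_j$ for every $j$. Enlarge the probability space and sample each $\mathcal X_m$ from its conditional law given $V^m$. The pair $(V^m,\mathcal X_m)$ keeps its law, so $\mathcal X_m$ is still a chain carrying the $V^m_j$.

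Now fix an outcome outside a null set, and let $\varepsilon>0$. By Lemma 4, some $W_1,\dots,W_n$ form an $\varepsilon$-mesh. For all large $m$, both $\mathcal X_m$ and $\mathcal F$ $\varepsilon$-follow this mesh, so $d_H(\mathcal X_m,\mathcal F)\le6\varepsilon$ by Lemma 3. Thus $\mathcal X_m\to\mathcal F$ almost surely, which proves (b). ∎

## 4. Proof of Theorem 2

The trajectory $t\mapsto\delta\,\xi_{0,t/\delta^2}(x/\delta)$ is increasing in $x\in[-\infty,\infty]$, and continuous in $x$ at each fixed time. By Dini's theorem, it depends continuously on $x$ as an element of $\Pi$. So $\mathcal X_\delta$, the image of $[-\infty,\infty]$ under this random continuous map, is a random compact chain.

The flow maps are onto, so a trajectory passes through each $z_j$. By the flow property, $\mathcal X_\delta$ therefore carries

$$
X_j^\delta(t)=\delta\,\xi_{t_j/\delta^2,\;t/\delta^2}(x_j/\delta),\qquad t\ge t_j .
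$$

Locally uniform convergence implies convergence in $d$. Theorem 2 thus follows from Theorem 1(b) and the next lemma.

**Lemma 5.** *For every $n$, $(X_1^\delta,\dots,X_n^\delta)\Rightarrow(W_1,\dots,W_n)$ in the locally uniform topology as $\delta\to0$.*

*Proof.* Work on the time interval starting at $\min_{j\le n}t_j$, and set $X_j^\delta(t)=x_j$ for $t\le t_j$. Put $t_{ij}=t_i\vee t_j$. The flow has independent increments, so we may apply the generator of the finite-point motion between successive starting times. This shows that the $X_j^\delta$ are continuous martingales in the filtration of the rescaled flow, with brackets

$$
A_{ij}^\delta(t):=\langle X_i^\delta,X_j^\delta\rangle_t
=\int_{t_{ij}}^{t\vee t_{ij}}B\Big(\frac{X_i^\delta(s)-X_j^\delta(s)}{\delta}\Big)\,ds. \tag{1}
$$

In particular, $X_j^\delta$ is a standard Brownian motion from $z_j$. The sign of $X_i^\delta-X_j^\delta$ is constant from time $t_{ij}$ on, so $|X_i^\delta-X_j^\delta|$ is also a martingale on $[t_{ij},\infty)$.

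The law of each $X_j^\delta$ does not depend on $\delta$, and each $A_{ij}^\delta$ is $1$-Lipschitz and starts at zero. So the laws of the finite systems $(X^\delta,A^\delta)$ are tight. Let $(Y,A)$ be a subsequential limit as $\delta\to0$. By Skorokhod's theorem, we may assume that the convergence is almost sure.

At each fixed time, the variables $X_i^\delta$, $X_i^\delta X_j^\delta-A_{ij}^\delta$ and $|X_i^\delta-X_j^\delta|$ are bounded in $L^2$ uniformly in $\delta$. Their martingale properties therefore pass to the limit. In the filtration generated by $(Y,A)$, the $Y_j$ are martingales with $\langle Y_i,Y_j\rangle=A_{ij}$ and $A_{jj}(t)=(t-t_j)^+$, and $|Y_i-Y_j|$ is a martingale on $[t_{ij},\infty)$.

For $i<j$, let $\tau_{ij}=\inf\{t\ge t_{ij}:Y_i(t)=Y_j(t)\}$. We have two facts.

1. *$Y_i=Y_j$ after $\tau_{ij}$.* A nonnegative continuous martingale stays at zero once it gets there.
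2. *$A_{ij}=0$ up to $\tau_{ij}$.* For $t_{ij}\le s<\tau_{ij}$, the argument of $B$ in (1) tends to $\pm\infty$. The integrand tends to zero, and bounded convergence applies.

Let $\sigma_j=\min_{i<j}\tau_{ij}$, with $\sigma_1=\infty$. Take independent standard Brownian motions $b_j$, independent of $(Y,A)$, and define

$$
\beta_j(t)=Y_j(t\wedge\sigma_j)+b_j(t)-b_j(t\wedge\sigma_j).
$$

These are continuous martingales with $\langle\beta_j\rangle_t=(t-t_j)^+$. For $i<j$, fact 2 gives

$$
\langle\beta_i,\beta_j\rangle_t=A_{ij}(t\wedge\sigma_i\wedge\sigma_j)=0 .
$$

By Lévy's characterization, the $\beta_j$ are independent Brownian motions started from the points $z_j$.

The path $Y_j$ follows $\beta_j$ until it meets one of $Y_1,\dots,Y_{j-1}$. By fact 1, it follows that path afterwards. This is the definition of coalescing Brownian motions, so every subsequential limit has the required law. ∎

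This completes the proof of Theorem 2.

## 5. The characterization

For completeness we deduce Theorem 3.2 of [FN]. It was not needed above.

**Corollary 6.** *The law of $\mathcal F$ is the unique law on $\mathcal H$ with the following properties.*

1. *The paths are almost surely noncrossing.*
2. *Almost surely exactly one path passes through any given deterministic point.*
3. *The forward parts of the paths through finitely many deterministic points are coalescing Brownian motions.*

*Proof.* A random compact set with these properties is a chain that carries coalescing Brownian motions from $D$. By Theorem 1(a), it has the law of $\mathcal F$.

Conversely, $\mathcal F$ satisfies property 1. Its law does not depend on $D$, so we may add any countable set of points to $D$. It thus remains only to prove the uniqueness in property 2.

Fix $z=(x,t)$, and assume that $D$ contains $z$ and all the points $(x\pm1/k,t)$. Let $f,g\in\mathcal F$ pass through $z$. On $[t,\infty)$, both lie between the coalescing Brownian motions from $(x-1/k,t)$ and $(x+1/k,t)$. The meeting time of these two decreases to $t$ almost surely as $k\to\infty$. So $f=g$ on $[t,\infty)$.

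If $f$ and $g$ differed at an earlier time, some $z_j$ with $t_j<t$ would lie strictly between them. Then $W_j$ would stay between $f$ and $g$, forcing $W_j(t)=x$. Almost surely this happens for no $j$ with $t_j<t$. ∎

We have not reproved the description of the paths at special points of the double web or the results on the forward full web ([FN], Proposition 2.5 and Theorem 6.1). The proofs above use neither.

## References

[BGS] N. Berestycki, C. Garban, A. Sen, *Coalescing Brownian flows: a new approach*, arXiv:1307.4313.

[CLPZ] G. Chen, X. Li, E. B. Procaccia, Y. Zong, *A Brownian web invariance principle: localized disturbance flows and Hastings–Levitov(0)*, arXiv:2611.22175.

[Fo] V. V. Fomichov, *A note on weak convergence of the n-point motions of Harris flows*, arXiv:1705.10240.

[FINR] L. R. G. Fontes, M. Isopi, C. M. Newman, K. Ravishankar, *The Brownian web: characterization and convergence*, Ann. Probab. 32 (2004), 2857–2883.

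[FN] L. R. G. Fontes, C. M. Newman, *The full Brownian web as scaling limit of stochastic flows*, arXiv:math/0511029. Numbering refers to this version.

[FS1] N. Freeman, J. M. Swart, *Weaves, webs and flows*, arXiv:2302.02773.

[FS2] N. Freeman, J. M. Swart, *Tightness criteria for random compact sets of cadlag paths*, arXiv:2501.06930.

[H] T. E. Harris, *Coalescing and noncoalescing stochastic flows in $R_1$*, Stochastic Process. Appl. 17 (1984), 187–210.

[NT] J. Norris, A. Turner, *Weak convergence of the localized disturbance flow to the coalescing Brownian flow*, Ann. Probab. 43 (2015), 935–970.

[P] V. V. Piterbarg, *Expansions and contractions of isotropic stochastic flows of homeomorphisms*, Ann. Probab. 26 (1998), 479–499.

[R] *Rates of convergence for localized disturbance flows and Hastings–Levitov(0)*, preprint, arXiv:2612.14606.

[SSS] E. Schertzer, R. Sun, J. M. Swart, *The Brownian web, the Brownian net, and their universality*, arXiv:1506.00724.

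[STW] F. Soucaliuc, B. Tóth, W. Werner, *Reflection and coalescence between independent one-dimensional Brownian paths*, Ann. Inst. H. Poincaré Probab. Statist. 36 (2000), 509–545.
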